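\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[The Karhunen--Lo\`eve Basis for Gaussian Blocks]{Optimality of the Karhunen--Lo\`eve Basis for Nonlinear Approximation of Gaussian Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Mallat and Zeitouni conjectured that the Karhunen--Lo\`eve basis is the best one for approximating a Gaussian vector by its $k$ largest coefficients. We consider the question for block transform coding, where $m$ independent blocks are expanded in one basis and the $k$ largest of all coefficients are kept. We prove that the Karhunen--Lo\`eve basis is exactly optimal as soon as $m$ exceeds an absolute constant, for every block length, every covariance matrix and every $k$. Outside the lossless case there are no other optimal bases. The optimality extends to concave losses and to several sources sharing one budget. The case of a single block remains open.\\
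{\bf Key Words:} Mallat--Zeitouni conjecture; Karhunen--Lo\`eve basis; order statistics; Gaussian array; comparison inequality; transform coding.

\section{Introduction}

The Karhunen--Lo\`eve basis, that is, the eigenbasis of the covariance matrix, is optimal for linear approximation of random vectors and for scalar quantization of Gaussian ones; see, e.g., \cite{GZV,HS}. Much less is known for nonlinear approximation, where the retained coefficients are chosen after the sample has been seen. For a vector or an array $y$ with $N$ entries, let $y_{(1)}\ge\cdots\ge y_{(N)}$ be the ordered absolute values of the entries, and put
$$\Top_k(y)=y_{(1)}^2+\cdots+y_{(k)}^2 .$$
The squared error of the best $k$-term approximation of $y$ is $|y|^2-\Top_k(y)$. Mallat and Zeitouni \cite{MZ} conjectured that
\begin{equation}\label{MZ}
\E\Top_k(UX)\le \E\Top_k(X)
\end{equation}
for every centered Gaussian vector $X$ with independent components and every orthogonal matrix $U$; see also \cite{Ban}.

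They proved \eqref{MZ} for $k=1$, by combining \v{S}id\'ak's inequality \cite{Sid} with a majorization theorem of Marshall and Proschan \cite{MP}. An example of van Handel, reported in \cite{MZ}, shows that this route is closed for $k=2$: making the components independent, with their variances unchanged, can decrease $\E\Top_k$. Litvak and Tikhomirov \cite{LT} showed that the Karhunen--Lo\`eve basis minimizes the mean squared error up to a universal factor. Recently Gao, Ji and Liu \cite{GJL} obtained \eqref{MZ} up to a factor $1+O(k^{-1/2})$.

This paper deals with the form the question takes in block transform coding. A signal consists of $m$ independent blocks of length $d$, one orthogonal transform is applied to each block, and the $k$ largest of the $dm$ coefficients are retained. Let $\Sigma$ be the covariance matrix of a transformed block, with eigenvalues $\lambda_1\ge\cdots\ge\lambda_d\ge0$. We denote by $\Y=(Y_{ia})$ and $\X=(X_{ia})$ two $d\times m$ arrays with independent columns, distributed as $N(0,\Sigma)$ and $N(0,\operatorname{diag}(\lambda_1,\dots,\lambda_d))$, respectively. The question is whether
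\begin{equation}\label{block}
\E\Top_k(\Y)\le\E\Top_k(\X).
\end{equation}
This is the case of \eqref{MZ} in which one rotation is repeated $m$ times. For $k>1$ the results quoted above give \eqref{block} only up to a factor. To our knowledge the exact inequality was not known for any value of $m$, and letting $m\to\infty$ yields only asymptotic optimality.

Our main result, Theorem \ref{T1}, proves \eqref{block} for all $m\ge m_0$, where $m_0$ depends on none of $d$, $k$ and $\Sigma$, and determines the cases of equality. We do not prove \eqref{block} for $m<m_0$. In particular the full conjecture \eqref{MZ}, which is the case $m=1$, remains open.

The proof uses Gaussian interpolation in the manner of Plackett \cite{Pla} and Slepian \cite{Sle}, along the covariance matrices $(\Sigma-sI)_+$, together with a supersolution in the spirit of Burkholder \cite{Bur}. As in \cite{GJL}, we write $\Top_k$ as an integral over levels. As in the comparison inequalities for order statistics in \cite{DHJL}, the mixed derivatives reduce to the probability that a prescribed number of the remaining entries exceed the level. The main new ingredient is an explicit supersolution, built by writing the modulus of a shifted Gaussian variable as the maximum of the centered modulus and an independent variable.

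Section 2 states the comparison inequalities and Section 3 applies them to transform coding. The proofs are given in Section 4, with two elementary computations postponed to the Appendix.

\section{Main Results}

\begin{theo}\label{T1}
There is an absolute constant $m_0$ such that \eqref{block} holds for all $m\ge m_0$, all $d\ge1$, all $d\times d$ covariance matrices $\Sigma$ and all $1\le k\le dm$. If further $k<m\rank\Sigma$, then equality holds if and only if $\Sigma$ is diagonal.
\end{theo}

\begin{remark}\label{R1}
a) The constant $m_0$ is effective. The value given by our proof is very large, and we have not tried to optimize it.

b) If $k\ge m\rank\Sigma$, then the Karhunen--Lo\`eve basis reproduces the signal without error.

c) Van Handel's obstruction does not disappear when $m$ is large. For $d=3$, $k=3m-1$ and all large $m$, replacing a suitable $\Sigma$ by its diagonal part strictly decreases $\E\Top_k(\Y)$; see the Appendix. Thus Theorem \ref{T1} cannot be obtained by removing the correlations first.
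\end{remark}

We shall prove a more general inequality, in which the number of retained entries depends on the level. Write $n_t(y)$ for the number of entries of $y$ with absolute value larger than $t$. A \emph{budget} is a bounded, non-decreasing, right-continuous function $\kappa:(0,\infty)\to\mathbb Z$ with $\kappa(t)\ge1$ for large $t$. Set
$$\Top_\kappa(y)=\int_0^\infty \min\{n_t(y),\kappa(t)\}\,2t\,dt .$$
For $\kappa\equiv k$ this is $\Top_k(y)$.

\begin{theo}\label{T2}
If $m\ge m_0$, then $\E\Top_\kappa(\Y)\le\E\Top_\kappa(\X)$ for all $d$, all $\Sigma$ and every non-negative budget $\kappa$.
\end{theo}

\begin{korr}\label{C1}
Let $m\ge m_0$, $1\le k\le dm$, and let $\phi:[0,\infty)\to\R$ be continuous and non-decreasing. Then
$$\E\sum_{l\le k}\phi(\Y_{(l)}^2)\le \E\sum_{l\le k}\phi(\X_{(l)}^2)\quad\text{if $\phi$ is convex,}$$
$$\E\sum_{l>k}\phi(\Y_{(l)}^2)\ge \E\sum_{l>k}\phi(\X_{(l)}^2)\quad\text{if $\phi$ is concave.}$$
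\end{korr}

In particular, the Karhunen--Lo\`eve basis minimizes the expected sum of the $p$th powers of the moduli of the discarded coefficients for every $0<p\le2$.

\section{Block Transform Coding}

Consider $n$ independent sources. The $j$th source emits $m_j$ independent blocks with law $N(0,\Sigma_j)$ on $\R^{d_j}$, and each of them is multiplied by an orthogonal matrix $U_j$. The coder keeps the $k$ coefficients of largest modulus among all blocks of all sources, and sets the others to zero. Let $\mathcal E_k(U_1,\dots,U_n)$ be the mean squared reconstruction error.

\begin{theo}\label{T3}
If $m_j\ge m_0$ for all $j$, then for every $k$ the error $\mathcal E_k$ is minimal when all the matrices $U_j\Sigma_jU_j^{\top}$ are diagonal. If $n=1$ and $1\le k<m_1\rank\Sigma_1$, there are no other minimizers.
\end{theo}

The law of $\Y$ is invariant under right multiplication by orthogonal matrices. Hence Theorem \ref{T1} also says that, for the covariance $\Sigma\otimes I_m$ with $m\ge m_0$, no separable basis $U\otimes V$ does better than the Karhunen--Lo\`eve basis.

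\section{Proofs}

Throughout, $Z$ is an $N(0,1)$ variable with density $\varphi$, and $\Bin(n,p)$ is a binomial variable. Entries of a $d\times m$ array are indexed by $\alpha=(i,a)$, and $N=dm$. For $s,t>0$ and $x\in\R$ put
$$F(x)=\PP\{|x+\sqrt sZ|\le t\},\qquad F_0=F(0),\qquad G(x)=F(x)/F_0 .$$
The variables $s,t$ are usually suppressed. We have
\begin{equation}\label{G}
G(x)=e^{-x^2/(2s)}\,\E\big\{\cosh(xZ/\sqrt s)\,\big|\,|Z|\le t/\sqrt s\big\},
\end{equation}
so that $t\mapsto G(x)$ is the distribution function of a variable with values in $[0,\infty)$.

Given an array $y$, write $G_\alpha=G(y_\alpha)$ and $\bar G_\alpha=1-G_\alpha$. Let $J_\alpha$ be independent variables with distribution functions $G_\alpha$, and let
$$S_t=\{\alpha:J_\alpha>t\}.$$
Note that $|y_\alpha+\sqrt sZ|$ has the law of $\max\{J_\alpha,\sqrt s|Z|\}$ with $Z$ independent of $J_\alpha$.

\subsection*{The supersolution}
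Fix an integer $R\ge1$ and a budget $b$. Define
$$\psi(l)=\E\min\{l+\Bin(R-l,1-F_0),\,b(t)\},\qquad 0\le l\le R,$$
and extend $\psi$ to all integers $l\ge0$ so that it is affine on $l\ge R-1$. Set
$$u(s,y)=u_{R,b}(s,y)=\int_0^\infty \E\,\psi(|S_t|)\,2t\,dt .$$
We also need
$$\vartheta_t(l)=\PP\{\Bin((R-1-l)_+,F_0)\ge R-b(t)\},\qquad \pi_t(l)=\PP\{\Bin(R-2-l,F_0)=R-1-b(t)\},$$
with $\pi_t(l)=0$ for $l>R-2$. Conditioning on one Bernoulli trial gives, for all $l\ge0$,
\begin{equation}\label{diff}
\psi(l+1)-\psi(l)=F_0\vartheta_t(l),\qquad \vartheta_t(l)-\vartheta_t(l+1)=F_0\pi_t(l).
\end{equation}
Thus $\psi$ is non-decreasing and concave. With $\eta=-\partial_s\log F_0$ we further have
\begin{equation}\label{ds}
\partial_sG=\tfrac12\partial_x^2G+\eta G,\qquad \partial_s\psi(l)=\eta\,(R-l)F_0\vartheta_t(l).
\end{equation}
The first identity is the heat equation for $F$. For $l\le R$ the second follows by differentiating the binomial expectation. For $l>R$ it follows from $\psi(l)=\min\{R,b(t)\}+(l-R)F_0\I\{R\le b(t)\}$.

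Let $s$ vary in a compact subset of $(0,\infty)$. Then $\eta$, $\partial_sG$, $\partial_xG$ and $\partial_x^2G$ are bounded, because the derivatives of $F$ are $O(t\wedge1)$ while $F_0$ is of exact order $t\wedge1$. These four functions, and also $1-G$ and $1-F_0$, decay at a Gaussian rate in $(t-|x|)_+$. We may therefore differentiate $u$ under the integral sign, once in $s$ and twice in $y$, and all these derivatives grow at most quadratically in $y$.

\begin{prop}\label{P}
There is an absolute constant $m_0$ with the following property. Let $m\ge m_0$, let $P$ be an orthogonal projection of $\R^d$ of rank $r\ge1$, and let $R=mr$. Then for every budget $b$, all $s>0$ and all $y$,
\begin{equation}\label{super}
\mathcal D:=2\partial_su-\sum_{a=1}^m\sum_{i,j=1}^dP_{ij}\,\partial_{ia}\partial_{ja}u\ \ge\ 0 .
\end{equation}
The inequality is strict if $b(0+)<R$ and $y_{ia}\ne0$ for some $(i,a)$ with $P_{ii}<1$.
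\end{prop}

We first derive the results of Sections 2 and 3 from this proposition.

\medskip\noindent{\bf Proof of Theorems \ref{T1} and \ref{T2}:}
We may assume that $r_0=\rank\Sigma\ge1$, and we set $\lambda_{d+1}=0$. Let $\mathcal Z$ be an array of independent $N(0,1)$ variables, independent of $\X$, and put $\Y_s=(\Sigma-sI)_+^{1/2}\mathcal Z$. Then $\Y_0$ has the law of $\Y$, and $\Y_{\lambda_1}=0$.

For $1\le r\le r_0$ let $L_r(t)$ be the number of pairs $(i,a)$ with $i>r$ and $|X_{ia}|>t$. Then $\kappa-L_r$ is a random budget. For positive $s\in[\lambda_{r+1},\lambda_r]$ define
$$v_r(s)=\E\,u_{mr,\,\kappa-L_r}(s,\Y_s)+m\sum_{i>r}\lambda_i=\int_0^\infty\E\,\Psi_r(|S_t|)\,2t\,dt .$$
Here $S_t$ is generated from $y=\Y_s$, and $\Psi_r$ is the non-negative concave function with
$$\Psi_r(l)=\E\min\{l+\Bin(mr-l,1-F_0)+L_r(t),\,\kappa(t)\},\qquad l\le mr,$$
which is affine on $l\ge mr-1$. We make four observations.

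a) If $\lambda_{r+1}<s<\lambda_r$, then $\frac{d}{ds}(\Sigma-sI)_+=-P$, where $P$ is the projection onto the first $r$ eigenvectors. The Gaussian interpolation formula gives
$$\frac d{ds}\E\,u_{mr,b}(s,\Y_s)=\frac12\E\,\mathcal D(s,\Y_s)$$
for each budget $b$. By Proposition \ref{P}, applied conditionally on $\X$, the function $v_r$ is non-decreasing.

b) Let $r<r_0$ and $s=\lambda_{r+1}$. Then $L_r(t)-L_{r+1}(t)$ has the law $\Bin(m,1-F_0)$, so that $\Psi_r=\Psi_{r+1}$ on $l\le mr$. Since $\Psi_{r+1}$ is concave, $\Psi_{r+1}\le\Psi_r$ everywhere. Hence $v_{r+1}(\lambda_{r+1})\le v_r(\lambda_{r+1})$.

c) For $s=\lambda_1$ the set $S_t$ is empty, and so $v_1(\lambda_1)=\E\Top_\kappa(\X)$.

d) Let $s\downarrow0$ with $t$ fixed. Then $F_0\to1$, and $|S_t|$ converges in law to $n_t(\Y)$. Since $L_{r_0}=0$, the limit of $\Psi_{r_0}(l)$ equals $\min\{l,\kappa(t)\}$ for $l\le mr_0$, and by concavity it is at least as large for the other $l$. Fatou's lemma yields $\liminf_{s\downarrow0} v_{r_0}(s)\ge\E\Top_\kappa(\Y)$.

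Together, a)--d) prove Theorem \ref{T2} and hence \eqref{block}.

Equality is clear when $\Sigma$ is diagonal. Suppose that it is not, and that $\kappa\equiv k<mr_0$. Then one of the projections in a) is not diagonal, so $0<P_{ii}<1$ for some $i$. For $\lambda_{r+1}<s<\lambda_r$ the entry $(i,1)$ of $\Y_s$ has variance at least $(\lambda_r-s)P_{ii}>0$. Moreover $k-L_r(0+)=k-m(r_0-r)<mr$ almost surely. Thus $\mathcal D>0$ almost surely, and \eqref{block} is strict. \hfill$\Box$

\medskip\noindent{\bf Proof of Corollary \ref{C1}:}
Up to an additive constant, a convex $\phi$ is a positive mixture of the functions $(x-c)_+$, $c\ge0$, and a concave $\phi$ is a positive mixture of the functions $\min\{x,c\}$, $0<c\le\infty$. With $\kappa_1(t)=k\I\{t^2\ge c\}$ and $\kappa_2(t)=k+N\I\{t^2\ge c\}$ we have
$$\sum_{l\le k}(y_{(l)}^2-c)_+=\Top_{\kappa_1}(y),\qquad \sum_{l>k}\min\{y_{(l)}^2,c\}=|y|^2-\Top_{\kappa_2}(y).$$
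Since $\E|\X|^2=\E|\Y|^2$, both claims follow from Theorem \ref{T2}. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{T3}:}
Let $y$ collect the coefficients of one source and $z$ those of all the others. Then $\Top_k(y,z)=\Top_\kappa(y)+\Top_k(z)$ with $\kappa(t)=(k-n_t(z))_+$. We condition on $z$ and apply Theorem \ref{T2} to one source after another. The last assertion is contained in Theorem \ref{T1}. \hfill$\Box$

\subsection*{Decomposition of $\mathcal D$}
The rest of this section proves Proposition \ref{P}. Since $u_{R,b}(cs,\sqrt c\,y)=c\,u_{R,b(\sqrt c\,\cdot)}(s,y)$, it suffices to consider $s=1$. Let $Q=I-P$, and for $\alpha=(i,a)$ write $p_\alpha=p_i=P_{ii}$ and $q_\alpha=q_i=Q_{ii}$. Thus
$$\sum_\alpha p_\alpha=R,\qquad\sum_\alpha q_\alpha=N-R.$$
A prime denotes differentiation in $t$. Put
$$f_\alpha=F(y_\alpha)',\qquad f_0=2\varphi(t),\qquad h_\alpha=2F(y_\alpha)-2tf_\alpha,\qquad h_0=2F_0-2tf_0 .$$
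Then $h_\alpha'=-2t\,\partial_x^2F(y_\alpha)$ and $h_0'=2t^2f_0=4t\eta F_0$. Both $h_\alpha$ and $h_0$ vanish at $0$ and tend to $2$ at infinity. Further, let
$$\xi_\alpha=\frac{f_\alpha}{f_0G_\alpha}-1,\qquad A_\alpha=-\frac{\partial_xF(y_\alpha)}{f_0G_\alpha},\qquad \rho_\alpha=\frac{\bar G_\alpha}{G_\alpha},\qquad \omega=\frac{h_0}{2tf_0}.$$
The following estimates are proved in the Appendix.

\begin{lem}\label{L0}
For all $t>0$,
$$\omega\ge t^2/3,\qquad 1\le1+\xi_\alpha\le\cosh(y_\alpha t),\qquad |A_\alpha|\le\sinh(|y_\alpha|t),\qquad \xi_\alpha^2\le A_\alpha^2\le\xi_\alpha^2+3\xi_\alpha .$$
For $t,v\in(0,1]$ we also have $\rho_\alpha(t)\ge e^{y_\alpha^2/3}-1$ and $\bar G_\alpha(v)\ge\frac23\bar G_\alpha(t)$.
\end{lem}

Consider the functions
$$\Theta(t)=\E\,\vartheta_t(|S_t|),\qquad \Theta_\alpha^\epsilon(t)=\E\,\vartheta_t(|S_t\setminus\{\alpha\}|+\epsilon),\quad \epsilon=0,1 .$$
They are non-decreasing and right-continuous, and they tend to $1$ at infinity.

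The expectation $\E\psi(|S_t|)$ is multi-affine in the $G_\alpha$. By \eqref{diff}, its derivative in $G_\alpha$ is $-F_0\Theta_\alpha^0$, and its mixed derivative in $G_\alpha$ and $G_\beta$ is $-F_0^2\,\E\pi_t(|S_t\setminus\{\alpha,\beta\}|)$. Since $\sum_\alpha G_\alpha\Theta^0_\alpha=\E\{(N-|S_t|)\vartheta_t(|S_t|)\}$, the identities \eqref{ds} give
$$2\partial_su-\sum_\alpha\partial_\alpha^2u=-(N-R)\int_0^\infty h_0'\Theta\,dt,\qquad \partial_\alpha^2u=\int_0^\infty h_\alpha'\Theta^0_\alpha\,dt .$$
Integrating by parts over $(0,\infty)$, we obtain
\begin{equation}\label{D}
\mathcal D=\sum_\alpha q_\alpha\Big(\int h_0\,d\Theta-\int h_\alpha\,d\Theta_\alpha^0\Big)-\mathcal C,\qquad \mathcal C:=-\sum_a\sum_{i\ne j}Q_{ij}\,\partial_{ia}\partial_{ja}u .
\end{equation}

For both $\epsilon=0$ and $\epsilon=1$,
$$\int h_0\,d\Theta\ \ge\ \int h_0G_\alpha\,d\Theta^0_\alpha+\int h_0\bar G_\alpha\,d\Theta_\alpha^\epsilon .$$
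For $\epsilon=0$ this holds because $\Theta\le\Theta_\alpha^0$ and $h_0$ is increasing. For $\epsilon=1$ it follows from $\Theta=G_\alpha\Theta_\alpha^0+\bar G_\alpha\Theta_\alpha^1$ and $(\Theta^0_\alpha-\Theta^1_\alpha)G_\alpha'\ge0$. We average the two inequalities and note that $h_0G_\alpha-h_\alpha=2tf_0\xi_\alpha G_\alpha$. Then \eqref{D} becomes
\begin{equation}\label{D2}
\mathcal D\ \ge\ \mathcal L+\tfrac12\mathcal V-\mathcal C,
\end{equation}
where
$$\mathcal L=\sum_\alpha q_\alpha\int 2tf_0\xi_\alpha G_\alpha\,d\Theta_\alpha^0,\qquad \mathcal V=\sum_\alpha\sum_{\epsilon=0,1}q_\alpha\int h_0\bar G_\alpha\,d\Theta_\alpha^\epsilon .$$

Next we expand $\mathcal C$, $\mathcal L$ and $\mathcal V$ according to the value $S$ of $S_t$. For $|S|\le R-2$ set
$$W=2tf_0^2\,\pi_t(|S|)\,\PP\{S_t=S\},\qquad \nu=R-|S|\ge2,$$
$$\Xi=\sum_{\alpha\notin S}\xi_\alpha,\qquad T=\nu+\Xi,\qquad \sigma=\sum_{\alpha\in S}q_\alpha .$$
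Sums over $S$ are restricted to such sets. Observe that
\begin{equation}\label{count}
\sum_{\alpha\notin S}p_\alpha=\nu+\sigma .
\end{equation}
Away from the jumps of $b$ we have $\vartheta_t(l)'=(R-1-l)f_0\pi_t(l)$. Also $F_0G_\beta'=f_0\xi_\beta G_\beta$. Hence, by \eqref{diff},
$$2tf_0G_\alpha(\Theta^0_\alpha)'=\sum_{S\not\ni\alpha}W\,(T-1-\xi_\alpha),\qquad 2tf_0\bar G_\alpha(\Theta^1_\alpha)'=\sum_{S\ni\alpha}W\,(T-1).$$
The jumps of $\Theta_\alpha^\epsilon$ contribute non-negative terms to $\mathcal L$ and $\mathcal V$. Therefore
\begin{equation}\label{exp}
\mathcal C=\int_0^\infty\sum_SWC\,dt,\qquad \mathcal L\ge\int_0^\infty\sum_SWL\,dt,\qquad \mathcal V\ge\int_0^\infty\sum_SW\omega V\,dt,
\end{equation}
where
$$C=\|QA\|^2-\sum_{\alpha\notin S}q_\alpha A_\alpha^2,\qquad L=\sum_{\alpha\notin S}q_\alpha\xi_\alpha(T-1-\xi_\alpha),$$
$$V=(T-1)\sigma+\sum_{\alpha\notin S}q_\alpha\rho_\alpha(T-1-\xi_\alpha).$$
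Here $A$ is the $d\times m$ matrix with entries $A_\alpha\I\{\alpha\notin S\}$, and $\|\cdot\|$ is the Frobenius norm. We shall also use
$$V^*=\sigma+\sum_{\alpha\notin S}q_\alpha\rho_\alpha,\qquad\text{which satisfies}\qquad V\ge(\nu-1)V^*\ge\nu V^*/2 .$$

\subsection*{Three estimates}
The first lemma deals with levels bounded away from zero.

\begin{lem}\label{L1}
If $m\ge24$, then $C-L\le 216\,\omega V/(mt^2)$ for all $t$ and $S$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{L1}:}
For $\alpha\notin S$ write $A_\alpha^2=\xi_\alpha(\xi_\alpha+\gamma_\alpha)$ with $\gamma_\alpha\in[0,3]$, and put
$$\tilde\xi_\alpha=\xi_\alpha\,\frac{T-1+\gamma_\alpha}{T+2}\le\xi_\alpha .$$
Then
$$\xi_\alpha(T-1-\xi_\alpha)+A_\alpha^2=(T+2)\tilde\xi_\alpha,\qquad A_\alpha^2\le\tilde\xi_\alpha(\xi_\alpha+3).$$
The inequality follows from $(3-\gamma_\alpha)(T-1-\xi_\alpha)\ge0$. Let $\Xi_i$ and $\tilde\Xi_i$ be the sums of $\xi_\alpha$ and $\tilde\xi_\alpha$ over the entries of row $i$ outside $S$, and let $A_i$ be the $i$th row of $A$. We get
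\begin{equation}\label{CL}
C-L=\|QA\|^2-(T+2)\sum_iq_i\tilde\Xi_i,\qquad |A_i|^2\le\tilde\Xi_i(\Xi_i+3).
\end{equation}

Let $\mathcal I$ be any set of rows such that
\begin{equation}\label{I}
3\sum_{i\notin\mathcal I}p_i\le\nu-1 .
\end{equation}
Rows with $q_i=0$ do not contribute to $QA$ and are omitted in the next three displays. Write the $i$th column of $Q$ as $\sqrt{q_i}\,z_i$ with $|z_i|=1$, so that $\sum_iq_iz_iz_i^\top=Q$. Put $w_i=\Xi_i+3q_i$ for $i\in\mathcal I$, and $w_i=\Xi_i+3$ otherwise. By \eqref{I}, the matrix
$$\sum_iw_iz_iz_i^\top=3Q+\sum_i\big(\Xi_i+3p_i\I\{i\notin\mathcal I\}\big)z_iz_i^\top$$
has operator norm at most $3+\Xi+\nu-1=T+2$. Now $QA$ is the product of the matrix with columns $\sqrt{w_i}\,z_i$ and the matrix with rows $\sqrt{q_i/w_i}\,A_i$. Consequently
$$\|QA\|^2\le(T+2)\sum_iq_i|A_i|^2/w_i .$$
By \eqref{CL} and $\tilde\Xi_i\le\Xi_i$,
$$|A_i|^2/w_i\le\tilde\Xi_i+3p_i\I\{i\in\mathcal I\}.$$
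It follows that
\begin{equation}\label{CL2}
C-L\le3(T+2)\sum_{i\in\mathcal I}p_iq_i .
\end{equation}

Let $\mathcal H$ be the set of rows with at least $m/2$ entries in $S$. By the definition of $\sigma$ and by \eqref{count},
$$\sum_{i\in\mathcal H}q_i\le\frac{2\sigma}m,\qquad \sum_{i\notin\mathcal H}p_i\le\frac{2(\nu+\sigma)}m .$$
If $\sigma\le\nu$, take $\mathcal I=\mathcal H$. Then \eqref{I} holds, since $12\nu/m\le\nu/2\le\nu-1$. If $\sigma>\nu$, let $\mathcal I$ consist of all rows. In both cases $\sum_{\mathcal I}p_iq_i\le6\sigma/m$. As $T+2\le4(T-1)$, inequality \eqref{CL2} gives $C-L\le72V/m$. It remains to use $\omega\ge t^2/3$. \hfill$\Box$

\medskip
At low levels we need a different bound.

\begin{lem}\label{L2}
There is an absolute constant $K$ such that for all $t\le1/3$ and all $S$,
$$C\le K\big(t^{1/2}+m^{-1/2}\big)\,\omega V+Kt^{-1/2}\,\omega V^*\,\I\{4t\nu\le1\}.$$
\end{lem}

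\noindent{\bf Proof of Lemma \ref{L2}:}
Split $A=A^{(1)}+A^{(2)}+A^{(3)}$ as follows. The matrix $A^{(1)}$ contains the entries with $y_\alpha^2>t^{-1/2}$. Of the remaining entries, $A^{(2)}$ contains those with $p_\alpha\le1/2$ and $A^{(3)}$ those with $p_\alpha>1/2$. Then $C\le3\sum_{j=1}^3\|QA^{(j)}\|^2$. By Lemma \ref{L0}, the entries of $A^{(2)}$ and $A^{(3)}$ satisfy
\begin{equation}\label{small}
A_\alpha^2\le2t^2y_\alpha^2\le6\,\omega y_\alpha^2,\qquad \rho_\alpha\ge y_\alpha^2/3+y_\alpha^4/18 .
\end{equation}

\underline{The matrix $A^{(1)}$}. For $\alpha\notin S$ we have $T-1-\xi_\alpha\ge1+\Xi-\xi_\alpha$, and hence $\Xi\le(1+\xi_\alpha)(T-1-\xi_\alpha)$. With sums over the entries of $A^{(1)}$, the triangle and Cauchy--Schwarz inequalities give
$$\|QA^{(1)}\|^2\le\Big(\sum\sqrt{q_\alpha\xi_\alpha(\xi_\alpha+3)}\Big)^2\le\Xi\sum q_\alpha(\xi_\alpha+3)\le3\sum q_\alpha(1+\xi_\alpha)^2(T-1-\xi_\alpha).$$
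For these entries, Lemma \ref{L0} yields $(1+\xi_\alpha)^2\le e^{y_\alpha^2t^2}\le e^{y_\alpha^2/9}$ and $\rho_\alpha\ge\frac14e^{y_\alpha^2/3}$. Thus
$$\frac{3(1+\xi_\alpha)^2}{\omega\rho_\alpha}\le36\,t^{-2}\exp\big(-\tfrac29t^{-1/2}\big)\le K_1t^{1/2}$$
with an absolute constant $K_1$. Hence $\|QA^{(1)}\|^2\le K_1t^{1/2}\omega V$.

\underline{The matrix $A^{(2)}$}. Here $q_\alpha\ge1/2$, so \eqref{small} gives $\|QA^{(2)}\|^2\le\|A^{(2)}\|^2\le36\,\omega V^*$.

\underline{The matrix $A^{(3)}$}. Let $n_i$ be the number of entries of row $i$ outside $S$. By \eqref{count},
$$\sum_{i:\,p_i>1/2}n_i\le2(\nu+\sigma).$$
If $\sigma>\nu$, it follows that
$$\|QA^{(3)}\|^2\le\|A^{(3)}\|^2\le4\sigma\cdot6\,\omega t^{-1/2}\le24\,t^{-1/2}\omega V^* .$$

Now let $\sigma\le\nu$. Put $\beta_i=m-n_i+\sum_{a:(i,a)\notin S}\rho_{ia}$, so that $V^*=\sum_iq_i\beta_i$. We claim that
$$\sum_{a:(i,a)\notin S}y_{ia}^2\le6\,m^{-1/2}n_i\beta_i .$$
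If $n_i\ge m/2$, the left side is at most $3\beta_i\le6n_i\beta_i/m$. Otherwise $\beta_i\ge m/2+y_{ia}^4/18\ge\sqrt m\,y_{ia}^2/3$ for each of the $n_i$ terms. This proves the claim. By \eqref{small}, $|A^{(3)}_i|^2\le36\,\omega m^{-1/2}n_i\beta_i$, and therefore
$$\|QA^{(3)}\|^2\le\Big(\sum_i\sqrt{q_i}\,|A^{(3)}_i|\Big)^2\le36\,\omega m^{-1/2}\,V^*\cdot4\nu\le288\,m^{-1/2}\omega V .$$

Adding up, we find
$$C\le\big(3K_1t^{1/2}+864\,m^{-1/2}\big)\omega V+180\,t^{-1/2}\omega V^*.$$
If $4t\nu>1$, then $V^*\le2V/\nu\le8tV$, and the last term is absorbed into the first. \hfill$\Box$

\medskip
The last term in Lemma \ref{L2} is controlled by the part of $\mathcal V$ that comes from levels above $t$.

\begin{lem}\label{L3}
For every $t\le1$ we have $\sum_{S:\,4t\nu\le1}W\omega V^*\le12\,\mathcal V$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{L3}:}
For given $\alpha$ and $\epsilon$ write $l_v=|S_v\setminus\{\alpha\}|+\epsilon$, $v>0$. The left side of the claim equals
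\begin{equation}\label{corner}
f_0(t)h_0(t)\sum_\alpha\sum_{\epsilon=0,1}q_\alpha\bar G_\alpha(t)\,\E\big\{\pi_t(l_t)\,\I\{4t(R-l_t)\le1\}\big\}.
\end{equation}
We show that, for every realization of the variables $J_\beta$,
\begin{equation}\label{shift}
\pi_t(l_t)\,\I\{4t(R-l_t)\le1\}\le8\big(\vartheta_1(l_1)-\vartheta_t(l_t)\big).
\end{equation}
The right side is non-negative, so suppose that the left side is positive. Put $n=R-1-l_t$ and $j=R-b(t)$. Then $1\le j\le n$ and $F_0(t)\le t\le1/(4n)$. The function $B(p)=\PP\{\Bin(n,p)\ge j\}$ has derivative
$$\frac{dB}{dp}=n\binom{n-1}{j-1}p^{j-1}(1-p)^{n-j},$$
which equals $n\pi_t(l_t)$ at $p=F_0(t)$. For $1/(4n)\le p\le1/(2n)$ we have $p\ge F_0(t)$ and $(1-p)^n\ge1/2$. On this interval the derivative is therefore at least $n\pi_t(l_t)/2$. Finally, $\vartheta_t(l_t)=B(F_0(t))$, while $\vartheta_1(l_1)\ge B(F_0(1))$ and $F_0(1)>1/2$. This proves \eqref{shift}.

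By \eqref{shift}, the expectation in \eqref{corner} is at most $8(\Theta_\alpha^\epsilon(1)-\Theta_\alpha^\epsilon(t))$. For $t\le v\le1$, Lemma \ref{L0} gives $h_0(t)\bar G_\alpha(t)\le\frac32h_0(v)\bar G_\alpha(v)$. Since $f_0\le1$, the expression \eqref{corner} is at most $12\mathcal V$. \hfill$\Box$

\medskip\noindent{\bf Proof of Proposition \ref{P}:}
Choose $t_0\in(0,1/3]$ with $25K\sqrt{t_0}\le1/8$. Then choose $m_0\ge24$ with
$$\frac{216}{m_0t_0^2}+\frac K{\sqrt{m_0}}\le\frac18 .$$
In \eqref{exp} we apply Lemma \ref{L1} for $t>t_0$. For $t\le t_0$ we apply Lemmas \ref{L2} and \ref{L3}, together with $L\ge0$. For $m\ge m_0$ this gives
$$\mathcal C-\mathcal L\le\Big(\frac{216}{mt_0^2}+K\sqrt{t_0}+\frac K{\sqrt m}+12K\int_0^{t_0}t^{-1/2}\,dt\Big)\mathcal V\le\frac14\mathcal V .$$
Hence $\mathcal D\ge\mathcal V/4\ge0$ by \eqref{D2}.

If $b(0+)<R$, then $\Theta^0_\alpha(0+)=0$, so $d\Theta_\alpha^0$ is a probability measure on $(0,\infty)$. If also $q_\alpha>0$ and $y_\alpha\ne0$, then $q_\alpha h_0\bar G_\alpha>0$ on $(0,\infty)$, and $\mathcal V>0$. \hfill$\Box$

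\section{Appendix}

\noindent{\bf Proof of Lemma \ref{L0}:}
First,
$$\omega=\frac{F_0}{tf_0}-1=\int_0^1\big(e^{t^2(1-v^2)/2}-1\big)\,dv\ge\frac{t^2}3 .$$
The other claims are trivial for $y_\alpha=0$. Otherwise, drop the index $\alpha$ and let $c=\E\{\cosh(yZ)\mid|Z|\le t\}$. By \eqref{G} and direct differentiation of $F$,
$$G=e^{-y^2/2}c,\qquad 1+\xi=\frac{\cosh(yt)}c,\qquad A=\frac{\sinh(yt)}c .$$
The conditional density of $|Z|$ decreases on $[0,t]$, so that
$$1\le c\le\frac{\sinh(yt)}{yt}\le\min\Big\{\frac{\cosh(yt)+2}3,\ e^{y^2t^2/6}\Big\}.$$
The last step is a comparison of Taylor coefficients. Hence $\xi\ge2(1-c^{-1})\ge1-c^{-2}\ge0$. Since $A^2=\xi^2+2\xi+1-c^{-2}$, the bounds on $\xi$ and $A$ follow.

For $t\le1$ we get $e^{-y^2/2}\le G\le e^{-y^2/3}$, which gives the bound on $\rho$. The bound on $\bar G$ follows from $1-e^{-y^2/3}\ge\frac23(1-e^{-y^2/2})$. \hfill$\Box$

\medskip\noindent{\bf Proof of Remark \ref{R1} c):}
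Let $(Y_1,Y_2,Y_3)$ have unit variances and correlations $-1/2$, so that $Y_3=-Y_1-Y_2$. Put $p=\PP\{|Z|\le t\}$ and let $t\downarrow0$. Two given components lie in $[-t,t]$ with probability $(2/\sqrt3+o(1))p^2$. For all three components the probability is asymptotically three quarters of this. Therefore
$$H(t):=\PP\{\min_i|Y_i|>t\}=1-3p+\tfrac{3\sqrt3}2p^2+o(p^2).$$
Since $3\sqrt3/2<3$, we have $H(t)<(1-p)^3$ on some interval $(0,t_1]$. Now consider
$$\int_0^\infty\big((1-p)^{3m}-H(t)^m\big)\,2t\,dt .$$
The interval $(0,t_1]$ contributes at least a positive multiple of $m^{-3}$, whereas the rest is exponentially small in $m$. Thus, for large $m$, the smallest squared entry of $\Y$ has a smaller mean than in the array with independent $N(0,1)$ entries. This is the assertion for $k=3m-1$. \hfill$\Box$

\end{document}
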